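\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\h}{\mathfrak h}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\La}{\Lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\pa}{\partial}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Ss}{\mathcal S}
\newcommand{\VV}{\mathcal V}
\newcommand{\fp}{\operatorname{fp}\!\int_0^\infty}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Fateev's formula]{Fateev's formula for the affine Toda field theories to all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fateev's conjectural formula for the vacuum expectation values of exponential fields in the affine Toda field theories of types $A$, $D$, $E$ is proved to all orders of perturbation theory. The proof compares the two chiral limits of a quantum Baker--Akhiezer function. The exact vacuum energy is also obtained.
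\end{abstract}

\maketitle

\section{Introduction.}

An affine Kac--Moody algebra with simple roots $\al_0,\dots,\al_l$ gives rise to a quantum field theory on the plane, the affine Toda theory, with the action
\begin{equation}\label{action}
\int\Big(\frac1{8\pi}(\nabla\vp,\nabla\vp)+\sum_{i=0}^l\mu_i\,e^{b(\al_i,\vp)}\Big)\,d^2x .
\end{equation}
Its classical integrals of motion are the mKdV hamiltonians. They can be obtained from the zero curvature representation \cite{DS} or from the screening operators \cite{FF}. Enriquez and Frenkel \cite{EF} identified the two constructions by means of the dressing operator, which also gives the Baker--Akhiezer function. Feigin and Frenkel \cite{FF} showed that the integrals of motion can be quantized, so one expects the theory \eqref{action} to be exactly solvable.

The first quantities to compute are the vacuum expectation values
$$G(a)=\av{e^{(a,\vp)}}.$$
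They contain the vacuum energy, and they govern the leading short distance behavior of the correlation functions of exponential fields. A formula for $G(a)$ was conjectured by Lukyanov and Zamolodchikov \cite{LZ} in type $A_1$, and by Fateev \cite{F} in all simply laced types. Following \cite{FLZZ}, Fateev assumed that $G(a)$ continues meromorphically and obeys the reflection relations of the conformal Toda theory, and he selected the minimal solution of these relations. Formulas of this kind have been tested on Feynman diagrams of low order \cite{FLZZ,ABKR}. Rigorous results include the classical limit in type $A$ \cite{TW} and the free fermion point of the sine-Gordon model \cite{BMW}.

Here we prove Fateev's formula, for all simply laced types, as an identity of formal series in $b$. In other words, we evaluate the sum of the Feynman integrals which contribute to $G(a)$ at each order.

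The idea is as follows. The zero curvature representation has a quantum version, which is a line operator depending only on the ends of the line. We attach one end to the field $e^{(a,\vp)}(0)$, in a state of weight $\om$, and send the other end to infinity. This is a quantum Baker--Akhiezer function. Rotating the line changes nothing, but it is also equivalent to a change of the spectral parameter. Hence the normalized expectation value is a pure power of the spectral parameter. When this parameter tends to $\infty$ or to $0$, the line becomes chiral and decouples from the massive theory. What remains at the origin is $e^{(a-b\om/2,\vp)}$ in the first case and $e^{(a+b\om/2,\vp)}$ in the second. Therefore
$$\frac{G(a+b\om/2)}{G(a-b\om/2)}$$
is a ratio of two connection coefficients of a \emph{free} chiral field. We compute these coefficients with the help of the affine Weyl group, as products over roots in the manner of Gindikin and Karpelevich. No analytic continuation of $G(a)$ and no minimality assumption are needed.

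The chiral line operators are due to Bazhanov, Lukyanov and Zamolodchikov \cite{BLZ}. The algebraic mechanism behind their flatness in a perturbed theory is explained in \cite{R,BR}. For the sine-Gordon model, a difference equation for $G(a)$ was derived heuristically, by another method, in \cite{JMS}. Our results concern formal series only, and we make no statement about non-perturbative corrections.

Sect.~2 contains the definitions and the statement of the theorem. In Sect.~3 we construct the quantum Baker--Akhiezer function and find its dependence on the spectral parameter. In Sect.~4 we prove a reflection identity for chiral Coulomb integrals, and in Sect.~5 we use it to compute the connection coefficients. The proof is completed in Sect.~6, where we also derive the vacuum energy.

\section{Vacuum expectation values.}

\subsection{Notation.}
Fix a root system of type $A_l$, $D_l$ or $E_l$ in a Euclidean space $\h$, with $(\al,\al)=2$ for all roots. Let $\al_1,\dots,\al_l$ be the simple roots, $-\al_0$ the highest root, and $\rho$ the Weyl vector. The labels $n_i$ are defined by $n_0=1$ and $\sum n_i\al_i=0$, and $h=\sum n_i$ is the Coxeter number. The letter $\beta$ denotes a real root of the untwisted affine root system, and $\operatorname{ht}\beta$ is its height. Scalar products with $\beta$ are taken with its image in $\h$. We put
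$$\ka=1+b^2,\qquad q=e^{\pi ib^2},\qquad [n]=\frac{\sin\pi b^2n}{\sin\pi b^2}.$$
The variable $b$ is formal. All limits and estimates are understood coefficientwise, and the constants $C,c>0$ may depend on the coefficient.

If $f(t)$ is meromorphic at $0$ and decays exponentially, we denote by $\fp f\,dt/t$ the constant term at $s=0$ of $\Gamma(1+s)^{-1}\int_0^\infty t^{s-1}f\,dt$. Thus $\fp e^{-t}dt/t=0$, and Lerch's formula gives
\begin{equation}\label{lerch}
\fp\frac{e^{-xt}}{1-e^{-Kt}}\frac{dt}t=\log\frac{\Gamma(x/K)}{\sqrt{2\pi}}+\Big(\frac xK-\frac12\Big)\log K .
\end{equation}

\subsection{Perturbation theory.}
Let $M^2=\sum n_i\,\al_i\otimes\al_i$ be the mass matrix. Let $\mathbb E$ be the expectation for the Gaussian field $\vp$ with covariance
$$\CC(x)=4\pi(-\Delta+M^2)^{-1}(x)=2K_0(M|x|)=-2\log|x|+R(x).$$
The function $R$ is of class $C^1$, and its second derivatives have at most a logarithmic singularity at $0$. For a bounded domain $D$ set
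$$\VV_D(\vp)=\frac1{4\pi}\sum_{i=0}^l n_i\sum_{k\ge3}\frac{b^{k-2}}{k!}\int_D:\!(\al_i,\vp)^k\!:d^2x .$$
For a function $f$ which decays exponentially and lies in all $L^p$, $p<\infty$, set
\begin{equation}\label{W}
W(f)=\lim_{D\uparrow\mathbb R^2}\log\frac{\mathbb E\,e^{-\VV_D(\vp+f)}}{\mathbb E\,e^{-\VV_D(\vp)}} .
\end{equation}
By Wick's theorem, each coefficient of $W(f)$ is a finite sum of integrals attached to connected graphs, with propagators $\CC$ and with at least one factor $f$. They converge absolutely by H\"older's inequality.

The exponential field in the conformal normalization is
$$e^{(a,\vp)}=e^{(a,R(0)a)/2}:\!e^{(a,\vp)}\!: .$$
Its vacuum expectation value is therefore defined by
\begin{equation}\label{G}
\log G(a)=\tfrac12(a,R(0)a)+W(\CC a).
\end{equation}
This is a power series in $b$ whose coefficients are polynomials in $a\in\h$. It is the usual expansion of the theory \eqref{action} with the couplings
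$$\mu_i=\frac{n_i}{4\pi b^2}\,e^{-b^2(\al_i,R(0)\al_i)/2}=\mu\,e^{(w,\al_i)} .$$
The last equality defines $\mu$ and $w\in\h[[b]]$. Other values of the couplings are reached by a dilation of the plane and a shift of $\vp$.

\subsection{Statement of the result.}
Put $T=\mu\,\Gamma(\ka)^2\sin\pi b^2$.

\begin{thm}\label{main}
The following identity of formal series in $b$ holds:
\begin{equation}\label{fateev}
\log G(a)=-\frac{(a,w)}b-\frac{(a,a)}{2\ka}\log T+\int_0^\infty\Big((a,a)e^{-2t}-\mathcal F(a,t)\Big)\frac{dt}t ,
\end{equation}
where
$$\mathcal F(a,t)=\frac{\sinh\ka t}{\sinh t\,\sinh b^2t\,\sinh\ka ht}\sum_{\al>0}\sinh\big(b(a,\al)t\big)\,\sinh\big((ba-2\ka\rho,\al)t+\ka ht\big).$$
\end{thm}

This is the conjecture of \cite{F}, formulas (6), (37) and (38). The term with $w$ is absent there, because the field of \cite{F} is $\vp+w/b$, for which all couplings equal $\mu$.

Let us rewrite the integral. For $A\in\h[[b]]$ put
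$$\La_\beta(A)=\ka\operatorname{ht}\beta+(A,\beta),\qquad \Theta(t)=\frac{1-e^{-\ka t}}{(1-e^{-t})(1-e^{-b^2t})},$$
$$\Phi(a)=\fp\Theta(t)\sum_{\beta>0}e^{-t\La_\beta(-ba)}\,\frac{dt}t .$$
The sum over $\beta$ equals
$$\sum_{\al>0}\frac{\cosh\big((\ka h/2-\La_\al(-ba))t\big)}{\sinh(\ka ht/2)} .$$
It follows that $\Phi(a)-\Phi(0)=\fp\mathcal F(a,t/2)\,dt/t$. The identity $\sum_{\al>0}(a,\al)\al=ha$ gives $\mathcal F(a,0)=(a,a)$. Hence the integral in \eqref{fateev} equals $\Phi(0)-\Phi(a)$.

\section{The quantum Baker--Akhiezer function.}

\subsection{The auxiliary module.}
We need a finite-dimensional module $V$ over the quantum affine algebra. In particular, its generators satisfy
\begin{equation}\label{ef}
[e_i,f_j]=\delta_{ij}\,[(\si,\al_i)]\quad\text{on vectors of weight }\si .
\end{equation}
Except in type $E_8$, we take a minuscule module. It has a basis $v_\om$ labeled by one Weyl group orbit $\Omega$, and $e_iv_\om=v_{\om+\al_i}$, $f_iv_\om=v_{\om-\al_i}$, where $v_\si=0$ for $\si\notin\Omega$. In type $E_8$ we take the sum of the adjoint and the trivial module \cite{BFKL}. Here $\Omega$ is the set of roots, and there are additional basis vectors $y_0,\dots,y_8$ of weight $0$. The formulas are the same, except that
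$$e_iv_{-\al_i}=f_iv_{\al_i}=y_i,\qquad e_iy_j=\big[|(\al_i,\al_j)|\big]v_{\al_i},\qquad f_iy_j=\big[|(\al_i,\al_j)|\big]v_{-\al_i}.$$
At $b=0$ the matrices $P=\sum e_i$ and $\bar P=\frac14\sum n_if_i$ are non-negative and irreducible, and they commute by \eqref{ef}. Exchanging $e_i$ with $f_i$ and changing the signs of the weights gives a module $V^*$ of the same kind.

\subsection{Definition.}
By an \emph{arc} $\LL$ we mean the graph of a smooth function, viewed as a curve in the $z$--plane which starts at $z_0=0$. Fix $a\in\h$, two weights $\om,\nu\in\Omega$, and a spectral parameter $e^u$. Put
$$\zeta=e^{\ka u},\qquad \xi_i=e^{-\ka u}\mu_i\sin\pi b^2 .$$
A \emph{history} consists of consecutive points $z_1,\dots,z_n$ of $\LL$, a letter $e_i$ or $f_i$ at each of them, and a basis vector of $V$ on each of the remaining intervals. The first vector is $v_\om$ and the last one is $v_\nu$. The weight of the current vector is a step function $\si$ on $\LL$. The \emph{amplitude} of a history is the product of the matrix entries of its letters, of a factor $\zeta\,dz_k$ for each $e_i$, and of a factor $\xi_i\,d\bar z_k$ for each $f_i$.

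We attach charges $(p_k,\bar p_k)$ to the points. They are $(b\al_i,0)$ for $e_i$ and $(0,b\al_i)$ for $f_i$. At $z_0$ they are $(a_+,a_-)$, where
$$a_\pm=a\pm b\om/2 .$$
At the end $z_{n+1}$ of $\LL$ we take either $(-b\nu,0)$ or $(0,b\nu)$. The partial sums of $p_k-\bar p_k$ are then the values of $b\si$. The \emph{source} of the history is the distribution
\begin{equation}\label{source}
j(\vp)=\frac12\sum_k\big(p_k+\bar p_k,\vp(z_k)\big)-\frac b2\int_\LL\big(\si,\pa\vp\,dz-\bar\pa\vp\,d\bar z\big).
\end{equation}
If $\vp=H(z)+\bar H(\bar z)$ is harmonic near $\LL$, then
\begin{equation}\label{harm}
j(\vp)=\sum_k\big(p_k,H(z_k)\big)+\big(\bar p_k,\bar H(\bar z_k)\big).
\end{equation}
As in \eqref{G}, the renormalized expectation value of $e^{j(\vp)}$ is $e^{\Ss}$, where
$$\Ss=\Ss_0+\tfrac12(j,Rj)+W(\CC j),$$
$$\Ss_0=-\sum_{k<m}\Big((p_k,p_m)\log(z_m-z_k)+(\bar p_k,\bar p_m)\log(\bar z_m-\bar z_k)\Big),$$
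with the principal branch of the logarithm. We define
$$\Psi(a,\om;\LL,u)=\sum\int\text{amplitude}\cdot e^{\Ss},$$
where we sum and integrate over all histories. Each coefficient of $e^\Ss$ is bounded by a polynomial in $n$ and in the numbers $\big|\log|z_m-z_k|\big|$. The ordered points range over a set of volume $C^n/n!$, so the sum converges absolutely.

\subsection{Zero curvature.}

\begin{prop}\label{flat}
$\Psi$ depends on the arc $\LL$ only through its end point.
\end{prop}

\begin{proof}
We first reduce the statement to the massless case. Choose a disc $D$ containing the two arcs. It is enough to prove the statement with a fixed domain $D'\supset D$ in \eqref{W}. Set
$$\mathcal U=\sum_i\int_D\Big(\mu_ie^{b(\al_i,\vp)}-\frac{n_i}{4\pi b^2}\Big)d^2x=\frac1{8\pi}\int_D:\!(\vp,M^2\vp)\!:d^2x+\VV_D .$$
Replace $\VV_{D'}$ by $\VV_{D'}-(1-t)\,\mathcal U$ in the numerator of \eqref{W}, and replace $\xi_i$ by $t\xi_i$. The operator $1_DM^2(-\Delta+M^2)^{-1}1_D$ is Hilbert--Schmidt and has norm less than $1$. Hence each coefficient of $\Psi$ is holomorphic in $t$ in a neighborhood of $[0,1]$, and it suffices to consider its Taylor coefficients at $t=0$.

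At $t=0$ we complete the square. Up to a constant factor, this replaces $\CC$ by the covariance $\CC'$ whose mass term is removed inside $D$. The function $\CC'(x,y)$ is harmonic in $x\in D$ for $y\notin D$, and $\CC'(x,y)+2\log|x-y|$ is harmonic in each variable on $D\times D$. Up to another constant factor, the expansion of $e^{-t\mathcal U}$ adds to the source point charges $b\al_i$ at points $y\in D$, with the measure $-t\mu_i\,d^2y$.

By \eqref{harm}, the integrand is now locally holomorphic in the positions of the letters $e_i$ and antiholomorphic in those of the letters $f_i$. It has no other dependence on the arc, as long as the arc does not cross a point $y$. Interpolate linearly between the two arcs, and apply Stokes' theorem in the interpolation parameter and the positions of the letters. The form is closed and its singularities are powers of logarithms. When two letters of the same kind are at distance $\ep$, or a letter is at distance $\ep$ from an end or from a point $y$, the boundary term is $O(\ep|\log\ep|^C)$. So only two kinds of terms remain. We compute them for an upward displacement of the arc which sweeps an area $dA$ near a point $z$.

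The first kind comes from a collision of letters $e_i$ and $f_j$. They do not interact in $\Ss_0$, so the integrand has the same limit for both orders. Since $dz\wedge d\bar z=-2i\,dA$, the result is the insertion of the charges $(b\al_i,b\al_j)$ at $z$ with the matrix coefficient
$$-2it\,\zeta\xi_j\,[e_i,f_j]\,dA=-2it\,\delta_{ij}\,\mu_i\sin\big(\pi b^2(\si,\al_i)\big)\,dA .$$

The second kind comes from the arc crossing a point $y$. The charge at $y$ interacts with the arc through
$$\prod_k(y-z_k)^{-b(\al_i,p_k)}(\bar y-\bar z_k)^{-b(\al_i,\bar p_k)},$$
where $\arg(y-z_k)$ varies continuously along the arc. As $y\to z$ from above or from below, we get the same insertion as before with $j=i$, multiplied by $q^{(\si,\al_i)}$ or by $q^{-(\si,\al_i)}$ respectively. The coefficient is therefore
$$-t\mu_i\big(q^{-(\si,\al_i)}-q^{(\si,\al_i)}\big)dA=2it\,\mu_i\sin\big(\pi b^2(\si,\al_i)\big)\,dA .$$
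The two kinds of terms cancel.
\end{proof}

\subsection{Cumulants.}\label{cum}
To study long arcs we cut them into consecutive \emph{blocks}. At $b=0$ the measure on histories is a product of matrix-valued measures, one for each block. Let $E$ be the corresponding normalized expectation. Suppose that $X$ depends on a bounded number of blocks. We write $\|X\|$ for its $L^p$ norm with respect to the normalized total variations of these measures, maximized over the basis vectors at the ends of the blocks. Estimates of $\|X\|$ are meant for every $p<\infty$.

We say that $E$ is \emph{mixing} if it has the following two properties.
\begin{itemize}
\item Its marginal on boundedly many blocks, which form groups at least $r$ blocks apart, is the product of the marginals of the groups up to $O(e^{-cr})$.
\item The marginal of a group changes by $O(e^{-cr})$ if the system is changed more than $r$ blocks away from it.
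\end{itemize}
These properties concern only the matrices of total masses of the blocks. They hold in two cases. In the first, the products of $r$ consecutive matrices, suitably normalized, are within $O(e^{-cr})$ of a fixed rank one projector with positive entries. In the second, the matrices are positive and the cross-ratios of their entries are bounded. Such matrices contract Hilbert's projective metric uniformly \cite{B}.

The rest of the integrand has the form $e^U$ with $U=O(b)$. We write $U=\sum_SU_S$, where $U_S$ depends only on the blocks in the set $S$. At each order in $b$ the size of $S$ is bounded. In terms of the joint cumulants of $E$,
\begin{equation}\label{expand}
\log Ee^U=\sum_{n\ge1}\frac{\operatorname{cum}(U,\dots,U)}{n!},\qquad
\av X:=\frac{EXe^U}{Ee^U}=\sum_{n\ge0}\frac{\operatorname{cum}(X,U,\dots,U)}{n!},
\end{equation}
where $U$ occurs $n$ times. A cumulant of $X_1,\dots,X_n$ is $O(\prod\|X_i\|)$. It vanishes if the $X_i$ split into two independent families. So for mixing $E$ it gains a factor $e^{-cr}$ whenever the $X_i$ split into two families which are $r$ blocks apart.

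\subsection{Dependence on the spectral parameter.}
Fix a second pair $(a',\om')$. For any function $F(a,\om)$ we write $\{F\}=F(a,\om)-F(a',\om')$. Put
$$J(\LL,u)=\big\{\log\Psi(a,\om;\LL,u)+b(a,\om)u\big\}.$$

\begin{prop}\label{power}
There is a series $J$, which does not depend on $u$ or on the data at the far end of the arc, such that
$$J([0,\ell],u)=J+O\big(e^{C|u|-c\ell}\big)$$
for large $\ell$, uniformly for $u$ in a strip around the real axis.
\end{prop}

\begin{proof}
Let $\operatorname{Im}u$ and the slopes of the arcs be small. Take blocks of length about $\ep=e^{-|\operatorname{Re}u|}$. At $b=0$, the total mass of a piece of the arc with displacement $z$ is $\exp(e^uzP+e^{-u}\bar z\bar P)$. The matrices $P$ and $\bar P$ have a common Perron--Frobenius projector, and all their other eigenvalues have smaller real parts. Hence $E$ is mixing, uniformly in $u$.

Write $j=\sum j_k$ according to the blocks. Each coefficient of $\Ss$ is a polynomial in $j$. Here we regard $\Ss_0$ as a quadratic form in the charges, with pairs of coinciding points omitted. For two blocks which are not adjacent, the corresponding term of $\Ss_0+\frac12(j,Rj)$ equals $(j_k,\CC j_m)$ by \eqref{harm}. Both $\CC$ and $\CC j_k$ decay exponentially, and the graphs in $W$ are connected. It follows that
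$$\|U_S\|\le C\ep^{-C}e^{-c\operatorname{diam}S},$$
where the diameter is Euclidean. By mixing, the same bound holds for each cumulant in \eqref{expand}, in terms of the diameter of its total support.

Consider two arcs of length at most $4\ell$ which have a common initial part of length $\ell$. Cumulants of diameter greater than $\ell/3$ are negligible. Those at distance greater than $\ell/3$ from the origin cancel in $\{\log\Psi\}$, up to a negligible error. The others lie within $2\ell/3$ of the origin, so up to a negligible error they are the same for both arcs. The term with $b=0$ converges exponentially as well. Thus the two values of $J(\LL,u)$ differ by $O(e^{C|u|-c\ell})$.

In particular, $J(\LL,u)$ has a limit $J_\theta(u)$ along the ray of angle $\theta$, and this limit is holomorphic in $u$. An arc which starts along this ray can be bent back to the real axis. Therefore $J_\theta(u)=J_0(u)$ by Proposition~\ref{flat}.

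On the other hand, $\sum p_k=\sum\bar p_k$. Hence the rotation of a history by $\theta$ adds to $\Ss$ the quantity
$$\frac{i\theta}2\sum_k\big((p_k,p_k)-(\bar p_k,\bar p_k)\big).$$
Taking the differentials into account, we get a factor $e^{i\ka\theta}$ for each $e_i$, a factor $e^{-i\ka\theta}$ for each $f_i$, and $e^{i\theta b(a,\om)}$ for the origin. The factor for the far end does not depend on $(a,\om)$. This means that $J_\theta(u)=J_0(u+i\theta)$. So $J_0$ is constant.
\end{proof}

\section{Reflection of chiral integrals.}

\subsection{An identity for Coulomb integrals.}
In this subsection $\gamma=-b^2$ is a small number, and $q$ is not a root of unity. Fix $0=y_0<y_1<\dots<y_m$. For $\mathbf n=(n_0,\dots,n_{m-1})$ put
$$I_{\mathbf n}(\La)=\int\prod_kx_k^{\La+\gamma-1}\prod_{k<k'}|x_k-x_{k'}|^{2\gamma}\prod_{k,j\ge1}|x_k-y_j|^{-\gamma}\,dx ,$$
where the integral is over increasing sequences with $n_j$ terms in $(y_j,y_{j+1})$.

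A \emph{chain} is a sequence of finite-dimensional $U_q(\mathfrak{sl}_2)$--modules $M_0,\dots,M_m$, with $M_m=\mathbb C$, together with maps $Y_j:M_{j-1}\to M_j$ which have weight $-1$ and commute with $f$. For $v\in M_0$ put
$$I(v,\La)=\sum_{\mathbf n}I_{\mathbf n}(\La)\;Y_me^{n_{m-1}}\cdots Y_1e^{n_0}v .$$
With $B$ denoting Euler's beta function, let
$$N_d(\La)=\prod_{k=1}^dB(\La+k\gamma,1-\gamma).$$

\begin{lem}\label{coulomb}
Let $v$ be a lowest weight vector of weight $-d$, where $d\le2$. Assume that $\operatorname{Re}\La>0$ if $d>0$. Then
\begin{equation}\label{dual}
I(v,\La)=N_d(\La)\,(y_1\cdots y_m)^\La\;I\big(e^dv/[d]!,-\La\big).
\end{equation}
\end{lem}

On the right hand side only terms with $n_0=0$ occur, so it converges. The proof uses the familiar correspondence between screening contours and tensor products \cite{DF,FW,KP}. Related identities between integrals of different dimensions can be found in \cite{TV}.

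\begin{proof}
A map of weight $-1$ between irreducible modules which commutes with $f$ is determined by the image of the highest vector. It is thus unique up to a scalar, and it vanishes unless the highest weights differ by $1$. Consider the pair of families of coefficients on the two sides of \eqref{dual}. We see that, for all chains, these pairs lie in one space. Its dimension is at most the number of walks from $d$ to $0$ on the non-negative integers with $m$ steps $\pm1$.

Such walks correspond to \emph{link patterns}. A link pattern is a system of non-crossing links in the upper half-plane, of which $d$ join $0$ to some of the $y_j$, while the others join the remaining $y_j$ in pairs.

We attach a chain to each pattern. For a single link from $y_j$ to $y_k$, the modules are $\mathbb C^2$ between these points and $\mathbb C$ elsewhere. The map $Y_j$ creates the lowest vector, and $Y_k$ takes the coefficient of the highest vector. For a pattern we take the tensor product over its links, listed so that each link precedes those which it encloses. Let $H$ be the weight operator. The generators $e$, $f$ and the maps $Y$ act in one factor by
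$$q^{-H/2}\otimes e\otimes q^{H/2},\qquad q^{-H/2}\otimes f\otimes q^{H/2},\qquad q^{H/4}\otimes Y\otimes q^{-H/4},$$
and for $e$ and $f$ we sum over the factors. The maps $Y$ then commute with $f$. The vector $v$ is the product of the lowest vectors, and $e^dv/[d]!$ is the product of the highest ones.

At $b=0$ the function $I(v,\La)$ is the product of $(y_k^\La-y_j^\La)/\La$ over the links. These functions are linearly independent, because a pattern is determined by the right ends of its links. So for small $b$ the link patterns span the space of coefficients, and it suffices to prove \eqref{dual} for them.

For a link pattern, $I(v,\La)$ is the integral of a branch of
$$\phi=\prod_kx_k^{\La+\gamma-1}\prod_{k<k'}(x_k-x_{k'})^{2\gamma}\prod_{k,j\ge1}(x_k-y_j)^{-\gamma},$$
with one variable running along each link. Indeed, let us flatten the links onto the real axis. A variable which passes from left to right over another variable acquires the phase $q^2$. When it passes over a point $y_j$, it acquires $q^{-1}$. These are exactly the factors in the tensor product. The right hand side has the same description, with no variables on the links from $0$.

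Let $D_j=y_j\pa/\pa y_j$. Differentiation shows that
$$\Big(D_j(D_j-\La)+\gamma\sum_{k\ne j}\frac{y_j}{y_j-y_k}(D_j-D_k)\Big)\phi=-\gamma y_j\sum_k\frac\pa{\pa x_k}\Big(\frac{x_k\,\phi}{x_k-y_j}\Big).$$
Hence this operator annihilates $I(v,\La)$. This is clear when $-\gamma$ and $\La+2\gamma$ are large, and it follows in general by analytic continuation. Conjugation by $(y_1\cdots y_m)^\La$ replaces $\La$ by $-\La$ in the operator. So it annihilates both sides of \eqref{dual}.

We now use induction on $m$. If $m>d$, some link joins two neighbors $y_j,y_{j+1}$ with $j\ge1$. As $y_{j+1}\to y_j$, each side of \eqref{dual} is $(y_{j+1}-y_j)^{1-2\gamma}$ times a holomorphic function. The leading coefficient is the same side for the pattern without this link, multiplied by
$$B(1-\gamma,1-\gamma)\,y_j^{\La+\gamma-1}\prod_{k\ne0,j,j+1}|y_j-y_k|^{-\gamma}.$$
No phase appears, since the three colliding points have total weight $0$. The leading coefficients agree by induction. The exponents of the differential equation at $y_{j+1}=y_j$ are $0$ and $1-2\gamma$, so the two sides are equal.

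Let $m=d$. For $d=0$ there is nothing to prove, and for $d=1$ we get Euler's integral. For $d=2$ both sides are homogeneous of degree $2\La$. The equation becomes an ordinary one in $y_1/y_2$, with exponents $0$ and $\La$ at the origin. As $y_1\to0$, the left hand side factors into two Euler integrals. It is asymptotic to $q^{1/4}N_2(\La)(y_1y_2)^\La$, which is the right hand side. The difference is $o(y_1^\La)$, and hence it is zero.
\end{proof}

\subsection{Action of the affine Weyl group.}
For $A\in\h[[b]]$ define the chiral integral
\begin{multline*}
Z_{\om\nu}(A;L)=L^{-(A,\nu)}\sum_{n;\,i_1,\dots,i_n}(e_{i_n}\cdots e_{i_1})_{\nu\om}\int_{0<x_1<\dots<x_n<L}dx\\
\times\prod_kx_k^{(A,\al_{i_k})}(L-x_k)^{b^2(\nu,\al_{i_k})}\prod_{k<m}(x_m-x_k)^{-b^2(\al_{i_k},\al_{i_m})}.
\end{multline*}
For $A=-ba_+$ its integrand is $e^{\Ss_0}$ for a history without letters $f_i$, with the end charges $(-b\nu,0)$.

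Let $A^0$ be the constant term of $A$. We call $A$ \emph{admissible} for $\om$ if
\begin{itemize}
\item[(i)] $\operatorname{ht}\beta+(A^0,\beta)>0$ for all $\beta>0$ with $(\om,\beta)<0$;
\item[(ii)] $n+(A^0,\al_{i_1}+\dots+\al_{i_n})>0$ whenever $n\ge1$ and $e_{i_n}\cdots e_{i_1}v_\om\ne0$.
\end{itemize}
Condition (ii) is equivalent to the convergence of $Z_{\om\nu}$ at $b=0$, and it implies the convergence of all coefficients. The admissible $A^0$ form a convex neighborhood of $0$, which is stable under subtraction of positive multiples of $\om$.

The affine Weyl group acts linearly on $\Omega$. It acts on the vectors $A$ by
$$s_i\cdot A=A-\La_{\al_i}(A)\,\al_i,$$
so that $\La_{s_i\beta}(s_i\cdot A)=\La_\beta(A)$.

\begin{prop}\label{refl}
Let $d=-(\om,\al_i)\ge0$ and $(\nu,\al_i)=1$. If $A$ is admissible for $\om$, then $s_i\cdot A$ is admissible for $s_i\om$, and
$$Z_{\om\nu}(A;L)=N_d\big(\La_{\al_i}(A)\big)\,Z_{s_i\om,\nu}(s_i\cdot A;L).$$
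\end{prop}

\begin{proof}
Fix all letters other than $e_i$, together with their positions. Let $y_1,\dots,y_{m-1}$ be the positions of the letters $e_j$ with $(\al_i,\al_j)=-1$, and let $y_m=L$. These letters, followed by the coefficient of $v_\nu$, form a chain for the subalgebra generated by $e_i$ and $f_i$. A letter with $(\al_i,\al_j)=0$ commutes with this subalgebra and does not interact with the letters $e_i$. We absorb it in the next map $Y$. In type $A_1$, the letter $e_{1-i}$ is a product of two maps $Y$ placed at the same point.

The sum and integral over the letters $e_i$ is then $I(v_\om,\La)$ with $\La=\La_{\al_i}(A)$. Identity \eqref{dual} is analytic in $b$ and $\La$, so it holds for formal series. We have $e_i^dv_\om/[d]!=v_{s_i\om}$, and the factor $(y_1\cdots y_m)^\La$ replaces $A$ by $s_i\cdot A$ in the rest of the integrand. This proves the formula.

At $b=0$ all terms are non-negative. So the right hand side converges, which gives (ii). Condition (i) holds because $s_i$ maps the roots $\beta>0$ with $(\om,\beta)<0$ and $\beta\neq\al_i$ bijectively onto the roots $\beta>0$ with $(s_i\om,\beta)<0$.
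\end{proof}

\section{The connection coefficients.}

For admissible $A$ put
$$\chi_\om(A)=\frac{(A,\om)}\ka\log\Gamma(\ka)+\fp\Theta(t)\sum_{\beta>0,\ (\om,\beta)<0}e^{-t\La_\beta(A)}\big(e^{-tb^2(\om,\beta)}-1\big)\frac{dt}t .$$
We have $(s_i\cdot A,s_i\om)=(A,\om)-\ka d$. Together with the bijection just mentioned and \eqref{lerch}, this gives
\begin{equation}\label{chirefl}
\chi_\om(A)-\chi_{s_i\om}(s_i\cdot A)=\log N_d\big(\La_{\al_i}(A)\big),\qquad d=-(\om,\al_i)\ge0 .
\end{equation}

\begin{prop}\label{conn}
If $A$ is admissible for $\om$ and $A'$ is admissible for $\om'$, then
$$\lim_{L\to\infty}\log\frac{Z_{\om\nu}(A;L)}{Z_{\om'\nu}(A';L)}=\chi_\om(A)-\chi_{\om'}(A').$$
\end{prop}

Proposition~\ref{refl} alone would leave a periodic function undetermined. To exclude it, we need estimates which remain valid as $A$ goes to infinity in the direction $-\om$.

\subsection{Estimates.}
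Let $A=A_*-\ka g\om$, where $0\le g\le L$ and $A_*$ ranges over a fixed segment of admissible vectors. We write $X\prec Y$ if $X=O(Y\log^CL)$, uniformly in $g$. Let $Z_\om$ be the sum of the chiral integrals over all final basis vectors. We apply Sect.~\ref{cum} to $Z_\om$. The blocks have length $1$, except for the first and the last, whose lengths lie in $[1,2]$. Put
$$O_k=\int_{\text{block }k}\big(\si(x)-\om\big)\frac{dx}x .$$
The logarithm of the integrand equals
\begin{equation}\label{miura}
-(A+b^2\om,\om)\log L-\sum_k(A+b^2\om,O_k)-b^2Q(\si).
\end{equation}
Here $Q(\si)$ is a sum over pairs of jumps of the function $\si$, extended by zero outside $[0,L]$. Each pair contributes its scalar product times the logarithm of its distance.

\begin{lem}\label{blocks}
The expectation $E$ is mixing, uniformly in $g$. Moreover,
$$\|O_k\|\prec\frac1{k+g},\qquad \sum_{S\ni k,\ \operatorname{diam}S\ge\delta}\|U_S\|\prec\frac1{1+\delta}.$$
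\end{lem}

\begin{proof}
Note that $(\om,\om-\si)\ge1$ for every weight $\si\ne\om$ of $V$. Let $k\ge2$ and $\eta=k/(k+g)$. Let $t_k$ be the length of the part of block $k$ on which $\si\ne\om$. At $b=0$, the weight of a history in this block lies between $ce^{-Ct_k/\eta}$ and $Ce^{-ct_k/\eta}$, apart from the matrix entries.

Let $d(v)$ be the least number of steps from a basis vector $v$ to $v_\om$, and $d'(v')$ the least number of steps from $v_\om$ to $v'$. We claim that the mass of the histories from $v$ to $v'$ is comparable to $\eta^{d(v)+d'(v')}$. For the lower bound, place these steps within distance $\eta/2$ of the ends of the block. For the upper bound, note that a history which visits $v_\om$ has at least $d(v)+d'(v')$ intervals with $\si\ne\om$, and that the integral over the length of each of them is $O(\eta)$. The other histories have mass $O(e^{-c/\eta})$. Thus the cross-ratios are bounded, and $E$ is mixing.

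Given $v$ and $v'$, the law of a history with $n$ jumps has density at most $C^nL^Ce^{-ct_k/\eta}$. Hence $n$, $t_k/\eta$ and the logarithms of the lengths of the intervals have norms $\prec1$. In particular, $\|O_k\|\prec\eta/k=1/(k+g)$.

The first block starts at $v_\om$, and it can be treated explicitly. Given the sequence of basis vectors, the quantities $\log(x_{n+1}/x_n)$ are independent exponential variables with rates $r_n=n+(A^0,\si_n-\om)$. The mass of a sequence of length $N$ is $\prod r_n^{-1}$, up to a factor $C^{\pm N}$. We have $cn\le r_n\le C(n+g)$, and $r_n\ge c(n+g)$ if $\si_n\ne\om$. The same estimates follow.

The terms of $U$ which come from $O_k$ and from the matrix entries therefore have norms $\prec1$. So do the terms of $Q$ for equal or adjacent blocks. For two other blocks $k$, $m$, the term of $Q$ is $\iint(\si(x),\si(y))(x-y)^{-2}dx\,dy$, which is $O(|k-m|^{-2})$.
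\end{proof}

\begin{lem}\label{compare}
Let $X$ depend on a bounded number of blocks.

{\em (a)} We have $\av X\prec\|X\|$. This holds for any mixing $E$ on at most $L$ blocks and any formal potential with $\sum_{S\ni k}\|U_S\|\prec1$, possibly containing additional formal variables.

{\em (b)} Consider two of the systems above, with lengths at most $L$ and parameters at most $g$. Let $X$ depend on one block, whose $\delta$--neighborhoods in the two systems are identified by a translation. Assume either that $X$ is bounded and both neighborhoods are at distance at least $\delta$ from the origin, or that the translation is trivial and $(\om,A)$ is the same in both systems. Then the two values of $\av X$ differ by $\prec(1+g)\|X\|/\delta$. This remains true if we add to the potential formal multiples of finitely many bounded functions of blocks outside the neighborhood.
\end{lem}

\begin{proof}
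Use \eqref{expand} and put $r=\log^2L$. The cumulants whose supports are not connected by gaps of at most $r$ contribute less than any power of $1/L$. We sum the other ones along a spanning tree. Each new set $S$ costs a factor $Cr\sup_k\sum_{S\ni k}\|U_S\|\prec1$. This proves (a).

In (b) we may assume that $\delta>(1+g)r^2$, for otherwise (a) applies. A connected family of supports which leaves the $\delta/2$--neighborhood contains a set of diameter at least $c\delta$. By Lemma~\ref{blocks}, such families contribute $\prec\|X\|/\delta$. For the remaining families, mixing shows that only the blocks within distance $r$ of the supports matter. On each of these blocks the two measures and the two potentials either coincide or differ by $\prec(1+g)/\delta$, by \eqref{miura}.
\end{proof}

Let us draw four consequences. First apply (b) to $X=\si(x)$, choosing the blocks suitably. Comparing lengths between $L$ and $2L$, we see that for $A=0$ the value $\av{\si(L/2)}$ has a limit $\bar\si$, which is independent of $\om$. In general we obtain
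\begin{equation}\label{mean}
\av{\si(x)}-\bar\si\prec\frac{1+g}{1+\min(x,L-x)} .
\end{equation}

Next, the ratio $Z_{\om\nu}/Z_\om$ is the average of the indicator $1_\nu$ of the final vector $v_\nu$. Its constant term is bounded away from $0$. So for fixed $A$ and $A'$ we get from (a) and (b)
\begin{equation}\label{end}
\log\frac{Z_{\om\nu}(A;L)}{Z_\om(A;L)}-\log\frac{Z_{\om'\nu}(A';L)}{Z_{\om'}(A';L)}\to0 .
\end{equation}

By \eqref{miura}, the gradient with respect to $A$ satisfies
$$\nabla\log Z_\om+\bar\si\log L=-\int_0^1\av{\si-\om}\frac{dx}x-\int_1^L\big(\av\si-\bar\si\big)\frac{dx}x .$$
We estimate the part $x>\sqrt L$ by \eqref{mean}. For the remaining part we compare lengths between $L$ and $2L$ using (b). We find that
\begin{equation}\label{grad}
\nabla\log Z_\om+\bar\si\log L\ \text{ converges, with an error }\prec(1+g)L^{-1/2}.
\end{equation}

Finally, the Hessian of $\log Z_\om$ is the sum of the covariances of $O_k$ and $O_m$. Apply (a) to $X=O_k$, after adding to $U$ a formal multiple of a component of $(1+g)\sum_mO_m$. Since $\sum_k\|O_k\|\prec1$, this gives
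\begin{equation}\label{hess}
\nabla^2\log Z_\om\prec\frac1{1+g}.
\end{equation}

\subsection{Proof of Proposition~\ref{conn}.}
Put $F_\om(A;L)=\log Z_\om(A;L)-\chi_\om(A)$. For each $i$ there is $\nu\in\Omega$ with $(\nu,\al_i)=1$. Hence Proposition~\ref{refl}, \eqref{chirefl} and \eqref{end} imply
\begin{equation}\label{inv}
F_\om(A;L)-F_{s_i\om}(s_i\cdot A;L)\to0\qquad\text{if }(\om,\al_i)\le0 .
\end{equation}
By \eqref{grad}, there are series $d_\om(A,A')$ such that
$$F_\om(A';L)-F_\om(A;L)=-(\bar\si,A'-A)\log L+d_\om(A,A')+o(1).$$
Substituting this into \eqref{inv}, we get $s_i\bar\si=\bar\si$ for all $i$. Therefore
\begin{equation}\label{zero}
\bar\si=0 .
\end{equation}
We also get $d_\om(A,A')=d_{s_i\om}(s_i\cdot A,s_i\cdot A')$ whenever $(\om,\al_i)\le0$.

Let $n>0$ be such that $n\om$ lies in the root lattice, and put $g=nh$. The map $A\mapsto A-\ka g\om$ is the action of a translation in the affine Weyl group. Every positive root which it makes negative satisfies $(\om,\beta)<0$. So the last relation applies at each step of a reduced decomposition, and
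$$d_\om(A,A')=d_\om(A-\ka g\om,A'-\ka g\om).$$

We evaluate the right hand side by \eqref{grad} and \eqref{hess} with $L=g^4$. The Hessian of $\chi_\om$ at these points is $O(1/g)$, because each coefficient of its integrand is bounded by $C(1+gt)^Ce^{-gt}dt$. Thus, as $g\to\infty$,
$$d_\om(A,A')=\big(\nabla F_\om(-\ka g\om;g^4),\,A'-A\big)+o(1).$$
It follows that $d_\om(A,A')=(\lambda_\om,A'-A)$ for a constant vector $\lambda_\om$.

We may now replace $F_\om(A;L)$ in \eqref{inv} by the affine function $F_\om(0;L)+(\lambda_\om,A)$. For these functions \eqref{inv} holds for all $A$, and it is symmetric in $\om$ and $s_i\om$. So it holds for every element of the affine Weyl group. Translations give $\lambda_\om=0$. Since $\Omega$ is a single orbit, $F_\om(A;L)-F_{\om'}(A';L)\to0$. By \eqref{end}, this is the assertion.\qed

\section{The two chiral limits.}

\subsection{Decoupling.}

\begin{prop}\label{limit}
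The series $J$ of Proposition~\ref{power} equals $\{\log G(a_-)+\chi_\om(-ba_+)\}$.
\end{prop}

\begin{proof}
Let $u\to+\infty$, and put $\ep=e^{-u}$, $\ell=u^2$, $L=\ell/\ep$. Then $\ell\prec1$, and $J([0,\ell],u)\to J$ by Proposition~\ref{power}. We use the end charges $(-b\nu,0)$ and blocks of length $\ep$. On the real axis, integration by parts turns \eqref{source} into
\begin{equation}\label{chsource}
j(\vp)=\big(a_-,\vp(0)\big)-b\int_0^\ell\big(\si(x),\pa\vp(x)\big)dx+\sum_{\text{letters }f_i}b\big(\al_i,\vp(z_k)\big).
\end{equation}

We first consider the contribution $\Psi_\emptyset$ of the histories without letters $f_i$. After the rescaling $x\mapsto x/\ep$, the powers of $\ep$ which depend on the number of letters cancel against $\zeta$. This gives
\begin{equation}\label{psi0}
\Psi_\emptyset=\ep^{\,b(a,\om)+b^2(\nu,\nu)/2}\;G(a_-)\;Z_{\om\nu}(-ba_+;L)\;\frac{\av{1_\nu e^X}}{\av{1_\nu}},
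\end{equation}
where $X=\frac12(j,Rj)+W(\CC j)-\log G(a_-)$. The average is that of Sect.~5, with $g=0$.

Each coefficient of $e^X-1$ is a finite sum of multilinear expressions
$$\int_{[0,\ell]^n}K(x_1,\dots,x_n)\,\si(x_1)\cdots\si(x_n)\,dx,\qquad n\ge1 .$$
We claim that $\|K\|_{L^p}\prec1$ for some $p>1$. For the kernels which come from $R$ this is clear. In a graph of $W$, each $x_k$ enters through one factor $\pa\CC(x_k-y)$, where $y$ is a vertex. The $L^p(dx_k)$ norm of this factor is $O(|\operatorname{Im}y|^{1/p-1})$, and it decays exponentially away from $[0,\ell]$. For $p$ close to $1$, the integral over the vertices converges and is bounded by a power of $\ell$. The claim follows from Minkowski's inequality.

By Lemma~\ref{compare}(a), we always have $\av{1_\nu\si(x_1)\cdots\si(x_n)}\prec1$. Suppose that $x_1$ is at distance at least $\ep^{1/2}$ from the other points and from the ends. Add formal multiples of $1_\nu$ and of $\si(x_2),\dots,\si(x_n)$ to the potential. Then Lemma~\ref{compare}(b), \eqref{mean} and \eqref{zero} show that this average is $\prec\ep^{1/2}$. The remaining set of points has measure $\prec\ep^{1/2}$. By H\"older's inequality, the last factor in \eqref{psi0} tends to $1$.

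It remains to show that the letters $f_i$ are negligible. Let $\Psi_B$ be the contribution of the histories in which these letters occupy exactly the blocks of a set $B$. At $b=0$, the histories of one block which contain such a letter have mass comparable to $\ep^2$. Crude bounds for the coefficients of $e^\Ss$ then give
$$\Psi_B/\Psi_\emptyset=O\big(L^C(C\ep^2)^{|B|}\big).$$
Since $L\ep^2\prec\ep$, we may assume, at each order in $b$, that $|B|$ is bounded.

For such $B$, forbid the letters $f_i$ outside $B$. In each block of $B$, multiply the measure of the histories which contain them by $\ep^{-2}$. The resulting system is mixing. Its potential satisfies $\sum_{S\ni k}\|U_S\|\prec1$. Indeed, by \eqref{chsource} a letter $f_i$ is a jump of $\si$ together with a point charge. In $\Ss_0$, this charge interacts with the block at distance $\delta$ by a term $\prec1/(1+\delta)$. The terms from $R$ and $W$ have total norm $\prec1$, by the same estimate of the kernels as above.

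Now $\ep^{-2|B|}\Psi_B/\Psi_\emptyset$ is a ratio of the averages of two indicators in this system, and the constant term of the denominator is bounded away from $0$. By Lemma~\ref{compare}(a), the ratio is $\prec1$. Hence $\sum_{B\ne\emptyset}\Psi_B/\Psi_\emptyset\to0$.

The proposition follows from \eqref{psi0} and Proposition~\ref{conn}.
\end{proof}

\subsection{Proof of Theorem~\ref{main}.}
The other chiral limit is obtained by symmetry. Define the series $u_0$ by $e^{\ka u_0}=\mu\sin\pi b^2$, so that $\xi_i=e^{\ka(u_0-u)}e^{(w,\al_i)}$. We move the factors $e^{(w,\al_i)}$ from the letters $f_i$ to the letters $e_i$, which produces the factor $e^{(w,\om-\nu)}$. Then we exchange $e_i$ with $f_i$ and reflect the plane in the real axis. This gives
$$\Psi_V(a,\om;[0,\ell],u)=e^{(w,\om-\nu)}\,\Psi_{V^*}(a,-\om;[0,\ell],u_0-u),$$
with the two choices of the end charges exchanged. The estimate of Proposition~\ref{power} is uniform in a complex strip, so we may substitute the formal series $u_0-u$ in it. Applying Proposition~\ref{limit} to $V^*$, we find
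$$J=\big\{\log G(a_+)+\chi_{-\om}(-ba_-)+(w,\om)+b(a,\om)u_0\big\}.$$
Comparison of the two expressions for $J$ yields
\begin{multline}\label{shift}
\log G(a_+)-\log G(a_-)\\
=\chi_\om(-ba_+)-\chi_{-\om}(-ba_-)-(w,\om)-b(a,\om)u_0+c_0,
\end{multline}
where the series $c_0$ depends neither on $a$ nor on $\om$.

Since $\La_\beta(-ba_-)=\La_\beta(-ba_+)+b^2(\om,\beta)$, we have
$$\chi_\om(-ba_+)-\chi_{-\om}(-ba_-)=\Phi(a_-)-\Phi(a_+)-\frac{2b(a,\om)}\ka\log\Gamma(\ka).$$
Also $\log T=\ka u_0+2\log\Gamma(\ka)$. Thus the right hand side of \eqref{fateev} satisfies \eqref{shift} with $c_0=0$. The difference $F(a)$ of the two sides of \eqref{fateev} therefore satisfies
$$F(a+b\om/2)-F(a-b\om/2)=c_0,\qquad\om\in\Omega .$$
The coefficients of $F$ are polynomials in $a$. Suppose that some of them are not constant, and take the first such coefficient. Its derivatives along all $\om\in\Omega$ are equal to one constant. But $\Omega$ spans $\h$ and has sum $0$, which is a contradiction. So $F(a)=F(0)=0$.\qed

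\subsection{The vacuum energy.}
The vacuum energy density scales as $\mu^{1/\ka}$. It is therefore given by $\mathcal E=\ka\sum_i\mu_iG(b\al_i)$, cf.\ \cite{F}, formula (39). Put $\bar n=\prod n_i^{n_i/h}$, and define $m$ by
$$T^{1/2\ka}=\frac{m\sqrt{\bar n}}2\cdot\frac{\Gamma(1/\ka h)\,\Gamma(1+b^2/\ka h)}{\Gamma(1/h)} .$$
As observed in \cite{F}, formula \eqref{fateev} implies the prediction of Destri and de Vega \cite{DdV}. We include the computation.

\begin{thm}
To all orders in $b$,
$$\mathcal E=\frac{m^2\sin(\pi/h)}{4\sin(\pi b^2/\ka h)\,\sin(\pi/\ka h)} .$$
\end{thm}

\begin{proof}
Gaussian integration by parts gives $\sum\mu_i\al_iG(b\al_i)=0$. Hence $\mu_iG(b\al_i)/n_i$ does not depend on $i$. Taking the geometric mean with the weights $n_i/h$ and using Theorem~\ref{main}, we obtain
$$\mathcal E=\frac{\ka h\mu}{\bar n}\,T^{-b^2/\ka}e^{-\bar\Phi},\qquad\bar\Phi=\sum_i\frac{n_i}h\big(\Phi(b\al_i)-\Phi(0)\big).$$

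Put $y=e^{b^2t}$, $z=e^{-\ka t}$ and $x=yz=e^{-t}$. A pair of roots $\beta$, $\beta+\al_i$ with $(\beta,\al_i)=-1$ contributes $-z^{\operatorname{ht}\beta}(1-z)$ to the integrand of $\Phi(b\al_i)-\Phi(0)$. It contributes the same amount to $\sum_{\beta>0}(\beta,\al_i)z^{\operatorname{ht}\beta}$, and the average of this sum over $i$ is zero. After we subtract this sum, only the roots with $(\beta,\al_i)=\pm2$ remain. The integrand of $\bar\Phi$ becomes
\begin{multline*}
\frac{\Theta(t)\big((y^2-1)z+(y^{-2}-1)z^{h-1}\big)-2(z-z^{h-1})}{1-z^h}\\
=x+\frac{(y-z)x}{1-x}-\frac{(y-y^{-1}+z^{-1}-z+x^{-1}-x)z^h+2(z-z^{h-1})}{1-z^h}.
\end{multline*}
Write $\tilde\gamma(s)=\Gamma(s)/\Gamma(1-s)$. Then \eqref{lerch} gives
$$e^{-\bar\Phi}=\frac{\Gamma(2+b^2)}{\Gamma(1-b^2)}\cdot\frac{h\,\tilde\gamma(1/h)}{b^2\,\tilde\gamma(b^2/\ka h)\,\tilde\gamma(1/\ka h)} .$$
It remains to use $\Gamma(s)\Gamma(1-s)=\pi/\sin\pi s$.
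\end{proof}

\begin{rem}
The parameter $m$ is expected to be the mass scale of the particles. We do not prove this. Here $m$ is simply an explicit function of $\mu$ and $b$.\qed
\end{rem}

\subsection{Example of $\widehat{\mathfrak{sl}}_2$.}
Let us check the normalizations at the lowest order. In type $A_1$ we have $M=2$ and $w=0$. So \eqref{G} gives $\log G(a)=-\gamma_E(a,a)+O(b)$, where $\gamma_E$ is Euler's constant. At $b=0$ we have $T=1/4$, and the right hand side of \eqref{fateev} is
$$(a,a)\Big(\log2+\int_0^\infty\Big(e^{-t}-\frac t{\sinh t}\Big)\frac{dt}t\Big)=-\gamma_E\,(a,a),$$
as it should be.

\end{document}
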